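\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\GL}{\mathrm{GL}}

\numberwithin{equation}{subsection}

\begin{document}
\title[Grothendieck rings of polyhedra]{Grothendieck rings of polyhedra and Heaviside functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a divisible subgroup of $\R$. Nicaise proved that the graded Grothendieck ring of $\Gamma$-rational polyhedra is $\Z[u,v]/(uv)$, whether polyhedra are identified by integral or by rational affine transformations. We give a short proof that uses no topology and no subdivisions of cones. It consists of one identity between indicator functions of half-spaces and one induction. As an application of the same identity, we answer a question of Hrushovski and Kazhdan for all subgroups $\Gamma$ of $\R$, divisible or not.
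\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This note is about the additive invariants of rational polyhedra. Fix a subgroup $\Gamma$ of $(\R,+)$, and let $\Gamma_{\Q}$ be its $\Q$-linear span. A subset of $\R^n$ is {\em $\Gamma$-constructible} if it can be built by finitely many Boolean operations from half-spaces $a\cdot x\geq c$ with $a\in\Z^n$ and $c\in\Gamma$. Taking such sets modulo cutting and pasting, and modulo the action of $\Gamma^n\rtimes\GL_n(\Z)$, one obtains the degree $n$ part of a graded ring $\K^{\dim}(\Gamma)$. This ring is one of the building blocks of Hrushovski and Kazhdan's motivic integration \cite{HK}. The larger groups $\Gamma_{\Q}^n\rtimes\GL_n(\Q)$ give a quotient ring $\K^{\dim}_{\Q}(\Gamma)$.

Suppose that $\Gamma$ is divisible. Then classes in $\K^{\dim}_{\Q}(\Gamma)$ are determined by two Euler characteristics; in ungraded form, this goes back to \cite{HK,KF,Ma}, and to \cite{Sch} in a closely related setting. The integral case is harder. Hrushovski and Kazhdan treated it after forgetting the grading and tensoring with $\Q$ \cite[Theorem 3.12]{HK2}. The complete result is due to Nicaise \cite[Theorem 3.4.1]{Ni}:
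$$\Z[u,v]/(uv)\cong \K^{\dim}(\Gamma)\cong \K^{\dim}_{\Q}(\Gamma).$$
Our purpose is to give a simpler proof of this statement (Theorem \ref{theo:main}).

The difficulty is to show that $\K^{\dim}(\Gamma)$ is generated by half-lines. In \cite{Ni}, which contains the only earlier proof that we know, this takes two stages. Polyhedra are first reduced to cones by an extension of the Brianchon--Gram theorem to unbounded polyhedra. That extension is derived from the contractibility of certain unions of bounded and visible faces, which in turn uses recession fans. The class of a cone is then computed from a unimodular subdivision and Euler's formula. We replace both stages by working with the inequalities that define a polyhedron, instead of its faces. An elementary identity (Lemma \ref{lemm:exchange}) exchanges one of the inequalities for a linear combination of all of them. Unless the polyhedron is already a product of lines and half-lines in suitable integral coordinates, such an exchange lowers either the number of inequalities or the size of their maximal minors. This is the whole argument; it is carried out in Section \ref{ss:decomp}.

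The ingredients have well-known ancestors. The identity is a variant, valid also on the hyperplanes themselves, of the relations between Heaviside functions found by Varchenko and Gelfand \cite{VG}. Lowering a determinant by inserting a lattice vector is the device behind toric resolution of singularities \cite[\S2.6]{Fu}, the Ash--Rudolph reduction of modular symbols \cite{AR}, and Barvinok's signed decomposition of cones \cite{Ba}, whose dual version \cite{BP} is closest to what we do. Our contribution is the observation that a single induction on systems of affine inequalities handles all polyhedra at once, with no boundary terms to account for. The remaining, easy, parts of the proof follow \cite{Ni}: the relation $uv=0$, and the use of Euler characteristics to exclude further relations. We include their proofs, as well as a construction of the Euler characteristics.

In Section \ref{sec:appli}, we turn to groups $\Gamma$ that are not divisible. The two Grothendieck rings are then different \cite[\S3.5]{Ni}, and Question 9.9 of \cite{HK} asks whether they agree modulo the elements that are killed by increasing the ambient dimension. This case was left open in \cite{Ni}. Our induction does not use divisibility, and one more application of the identity gives a positive answer (Theorem \ref{theo:question}).

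\section{Grothendieck rings of constructible sets}\label{sec:rings}
\subsection{Polyhedra and Heaviside functions}\label{ss:heaviside}
Unless stated otherwise, $\Gamma$ is an arbitrary subgroup of $\R$.

\begin{definition}
A {\em form} on $\R^n$ is a function $f(x)=a\cdot x-c$ with $a\in\Z^n$ and $c\in\Gamma_{\Q}$. We call $a$ the {\em gradient} of $f$; it is allowed to be zero. The {\em Heaviside function} $H(f)\colon \R^n\to\Z$ is the indicator function of $\{f\geq 0\}$.

For forms $f_1,\ldots,f_r$ with $r\geq 0$, we call $\{f_1\geq 0,\ldots,f_r\geq 0\}$ a {\em closed polyhedron} and $\{f_1>0,\ldots,f_r>0\}$ an {\em open polyhedron}.
\end{definition}

By clearing denominators, one sees that the finite Boolean combinations of closed polyhedra are the $\Gamma$-constructible sets. Let $\mathcal{C}_n$ be the ring of functions $\R^n\to\Z$ generated by the Heaviside functions. It contains the indicator function $\one_C$ of every $\Gamma$-constructible set $C$. As a group, it is generated by the products
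$$H(f_1)\cdots H(f_r),$$
that is, by the indicator functions of closed polyhedra. Since $\one_{\{f>0\}}=1-H(-f)$, it is also generated by those of open polyhedra.

\subsection{The graded rings}\label{ss:graded}
The abelian group $\K(\Gamma[n])$ has a generator $[C]$ for each $\Gamma$-constructible set $C\subset\R^n$, subject to the following relations:
\begin{itemize}
\item $[C\cup D]=[C]+[D]$ when $C$ and $D$ are disjoint;
\item $[\psi(C)]=[C]$ for every affine transformation $\psi\in\Gamma^n\rtimes\GL_n(\Z)$.
\end{itemize}
Allowing all $\psi\in\Gamma_{\Q}^n\rtimes\GL_n(\Q)$ defines the quotient $\K_{\Q}(\Gamma[n])$. Cartesian products turn
$$\K^{\dim}(\Gamma)=\bigoplus_{n\geq 0}\K(\Gamma[n])\qquad\text{and}\qquad \K^{\dim}_{\Q}(\Gamma)=\bigoplus_{n\geq 0}\K_{\Q}(\Gamma[n])$$
into commutative graded rings, equal to $\Z$ in degree $0$. We write
$$\pi\colon \K^{\dim}(\Gamma)\to\K^{\dim}_{\Q}(\Gamma)$$
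for the quotient morphism.

The rule $\one_C\mapsto [C]$ extends to a surjective group morphism
\begin{equation}\label{eq:integration}
\mathcal{C}_n\to\K(\Gamma[n]).
\end{equation}
Indeed, suppose that $\sum m_i\one_{C_i}=0$, and cut each $C_i$ into atoms of the finite Boolean algebra generated by all the $C_i$. Every atom occurs with total coefficient $0$, so that $\sum m_i[C_i]=0$.

\begin{example}[{\cite[Example 2.2.1]{Ni}}]\label{exam:quadrant}
The quadrant $Q=\{x>0,\ y\geq 0\}$ in $\R^2$ is the disjoint union of $\{x-y>0,\ y\geq 0\}$ and $\{x>0,\ y-x\geq 0\}$. Both pieces lie in the $\GL_2(\Z)$-orbit of $Q$. Hence $[Q]=2[Q]$, which means that $[\R_{>0}]\cdot[\R_{\geq 0}]=0$.
\end{example}

We therefore have a morphism of graded rings
$$\iota\colon\Z[u,v]/(uv)\to\K^{\dim}(\Gamma),\qquad u\mapsto -[\R_{>0}],\quad v\mapsto[\R_{\geq 0}].$$

\section{Comparison of the two rings}\label{sec:compare}
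\subsection{The two Euler characteristics}\label{ss:euler}
The following fact is classical. We recall a proof, by the slicing method that goes back to Hadwiger \cite{Ha}.

\begin{lemma}\label{lemm:euler}
There are unique group morphisms $\chi,\chi_b\colon\mathcal{C}_n\to\Z$ such that $\chi(\one_P)=(-1)^n$ for all non-empty open polyhedra $P$, and $\chi_b(\one_P)=1$ for all non-empty closed polyhedra $P$.
\end{lemma}
\begin{proof}
Suppose that $\sum m_i\one_{P_i}=0$, where the polyhedra $P_i$ are non-empty and either all closed or all open. We must show that $\sum m_i=0$. We may take $\Gamma=\R$, and we use induction on $n$, the case $n=0$ being clear.

The projection $J_i$ of $P_i$ to the last coordinate axis is a non-empty closed, resp.~open, interval, by Fourier--Motzkin elimination. The induction hypothesis, applied to each slice $x_n=t$, gives $\sum m_i\one_{J_i}=0$. Now consider the following additive functionals on step functions $\varphi$ on $\R$:
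$$\varphi(+\infty)+\sum_{t\in\R}\big(\varphi(t)-\varphi(t^+)\big),\qquad \varphi(+\infty)+\sum_{t\in\R}\big(\varphi(t^-)-\varphi(t)\big).$$
The first equals $1$ on every non-empty closed interval, and the second on every non-empty open interval. Thus $\sum m_i=0$.
\end{proof}

These are the invariants used in \cite{Ni}: $\chi$ is the Euler characteristic with compact supports, and $\chi_b$ is the bounded Euler characteristic. Both are invariant under $\Gamma_{\Q}^n\rtimes\GL_n(\Q)$ and multiplicative on Cartesian products, since it suffices to check this on open, resp.~closed, polyhedra. They therefore define a morphism of graded rings
\begin{equation}\label{eq:epsilon}
\varepsilon\colon\K^{\dim}_{\Q}(\Gamma)\to\Z[u,v]/(uv),\qquad \alpha\mapsto\alpha_0+\sum_{n\geq 1}\big(\chi(\alpha_n)u^n+\chi_b(\alpha_n)v^n\big),
\end{equation}
where $\alpha_n$ is the component of $\alpha$ in degree $n$.\footnote{In \cite{Ni}, the sum is written over $n\geq 0$. Its term of degree $0$ should be read as the integer $\alpha_0=\chi(\alpha_0)=\chi_b(\alpha_0)$, counted once.} Passing to complements in $\R$, we find $\chi(\R_{\geq 0})=0$ and $\chi_b(\R_{>0})=0$. Hence $\varepsilon([\R_{\geq 0}])=v$ and $\varepsilon([\R_{>0}])=-u$, so that
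\begin{equation}\label{eq:retract}
\varepsilon\circ\pi\circ\iota=\mathrm{id}.
\end{equation}

\subsection{A decomposition theorem for Heaviside products}\label{ss:decomp}
It remains to prove that $\iota$ is surjective when $\Gamma$ is divisible. We will deduce this from the following identity.

\begin{lemma}\label{lemm:exchange}
Let $f_1,\ldots,f_r$ and $g$ be forms such that $g=t_1f_1+\ldots+t_rf_r$, where the $t_i$ are rational numbers and at least one of them is positive. Then
\begin{equation}\label{eq:exchange}
\prod_{t_i\geq 0}\big(H(f_i)-H(g)\big)\prod_{t_i<0}\big(H(f_i)+H(g)-1\big)=0.
\end{equation}
Consequently, $H(f_1)\cdots H(f_r)$ is a $\Z$-linear combination of the products
$$\prod_{i\in I}H(f_i)\qquad\text{and}\qquad H(g)\prod_{i\in I}H(f_i),$$
where $I$ runs over the proper subsets of $\{1,\ldots,r\}$.
\end{lemma}
\begin{proof}
Let $x\in\R^n$. If $g(x)<0$, then $t_if_i(x)<0$ for some $i$, and the factor with index $i$ vanishes at $x$. If $g(x)\geq 0$ and no factor vanishes at $x$, then $f_i(x)<0$ whenever $t_i\geq 0$, and $f_i(x)\geq 0$ whenever $t_i<0$. As some $t_i$ is positive, this forces $g(x)<0$, a contradiction. This proves \eqref{eq:exchange}. The last assertion follows by expanding the product and using $H(g)^2=H(g)$.
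\end{proof}

We say that a product $H(f_1)\cdots H(f_r)$ is {\em unimodular} if the sequence of gradients of $f_1,\ldots,f_r$ extends to a basis of $\Z^n$. This includes the empty product.

\begin{theorem}\label{theo:decomp}
Every product $H(f_1)\cdots H(f_r)$ is a $\Z$-linear combination of unimodular products.
\end{theorem}
\begin{proof}
Let $a_i$ be the gradient of $f_i$. Let $d\in\Z_{\geq 0}$ be the sum of the absolute values of the $r\times r$ minors of the matrix with rows $a_1,\ldots,a_r$ (so $d=0$ if $r>n$). We argue by induction on $r$ and, for fixed $r$, on $d$. We may assume that the product is not unimodular.

Suppose first that the $a_i$ are linearly dependent. Choose rational numbers $t_i$, one of them positive, such that $\sum t_ia_i=0$. The form $g=\sum t_if_i$ is constant, so $H(g)$ is the constant $0$ or $1$. Lemma \ref{lemm:exchange} then expresses our product in terms of products with fewer than $r$ factors.

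Now suppose that the $a_i$ are linearly independent, so that $d>0$. Since they do not extend to a basis, the group $\Z^n/\sum\Z a_i$ has torsion. Thus $\sum t_ia_i\in\Z^n$ for some rational numbers $t_i$ that are not all integers. Passing to fractional parts, we may assume that $0\leq t_i<1$ for all $i$, with some $t_i>0$. Then $g=\sum t_if_i$ is a form, and Lemma \ref{lemm:exchange} applies. Each of the resulting products either has fewer than $r$ factors, or arises from ours by replacing a single $f_j$ by $g$. That replacement multiplies every $r\times r$ minor by $t_j$, and so changes $d$ into $t_jd<d$. The induction hypothesis therefore applies to all of these products.
\end{proof}

\begin{example}
For $0\leq c\in\Gamma$, the relation $c=x+(c-x)$ gives
$$\one_{[0,c]}=H(x)H(c-x)=H(x)+H(c-x)-1,$$
an instance of the first case. The relation $x=\frac12y+\frac12(2x-y)$ gives an instance of the second:
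$$H(y)H(2x-y)=H(x)H(y)+H(x)H(2x-y)-H(x).$$
\end{example}

\subsection{Generators and relations}\label{ss:main}
We set $\lambda=[\R]$ and, for every $c\in\Gamma_{\Q}$, we set $h_c=[\R_{\geq c}]$. These are elements of $\K(\Gamma[1])$.

\begin{prop}\label{prop:generators}
The ring $\K^{\dim}(\Gamma)$ is generated by $\lambda$ and the classes $h_c$ with $c\in\Gamma_{\Q}$.
\end{prop}
\begin{proof}
By Theorem \ref{theo:decomp}, the group $\K(\Gamma[n])$ is generated by the images under \eqref{eq:integration} of the unimodular products $H(f_1)\cdots H(f_r)$. Write $f_i(x)=a_i\cdot x-c_i$, and extend $a_1,\ldots,a_r$ to a basis $a_1,\ldots,a_n$ of $\Z^n$. The map $x\mapsto(a_1\cdot x,\ldots,a_n\cdot x)$ lies in $\GL_n(\Z)$, and it shows that
\begin{equation}\label{eq:class}
[\{f_1\geq 0,\ldots,f_r\geq 0\}]=[\R_{\geq c_1}\times\cdots\times\R_{\geq c_r}\times\R^{n-r}]=h_{c_1}\cdots h_{c_r}\lambda^{n-r}.
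\end{equation}
This proves the proposition.
\end{proof}

\begin{theorem}[Nicaise]\label{theo:main}
If $\Gamma$ is divisible, then
$$\iota\colon\Z[u,v]/(uv)\to\K^{\dim}(\Gamma)\qquad\text{and}\qquad\pi\colon\K^{\dim}(\Gamma)\to\K^{\dim}_{\Q}(\Gamma)$$
are isomorphisms of graded rings. The inverse of $\iota$ is $\varepsilon\circ\pi$; it is given in terms of $\chi$ and $\chi_b$ by the formula in \eqref{eq:epsilon}.
\end{theorem}
\begin{proof}
We have $\lambda=[\R_{\geq 0}]+[\R_{<0}]=\iota(v-u)$. Since $\Gamma_{\Q}=\Gamma$, translation by $c$ shows that $h_c=h_0=\iota(v)$ for every $c\in\Gamma_{\Q}$. By Proposition \ref{prop:generators}, the morphism $\iota$ is surjective, and hence so is $\pi\circ\iota$. By \eqref{eq:retract}, both are injective, with respective inverses $\varepsilon\circ\pi$ and $\varepsilon$. It follows that $\pi$ is an isomorphism as well.
\end{proof}

\section{Application: the question of Hrushovski and Kazhdan}\label{sec:appli}
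We return to an arbitrary subgroup $\Gamma$ of $\R$. Let $\sigma=2h_0-\lambda$ be the class of the subset $\{0\}$ of $\R$. In either Grothendieck ring, let $\Ann(\sigma)$ be the ideal of all $\alpha$ such that $\sigma^m\alpha=0$ for some $m\geq 0$. Question 9.9 of \cite{HK}, as formulated in \cite[\S3.5]{Ni}, asks whether $\pi$ becomes an isomorphism when both rings are divided by $\Ann(\sigma)$.

\subsection{Classes of half-lines}\label{ss:halflines}
In the proof of Theorem \ref{theo:main}, divisibility served only to identify $h_c$ with $h_0$. Modulo $\Ann(\sigma)$, this identification always holds.

\begin{lemma}\label{lemm:halflines}
For every $c\in\Gamma_{\Q}$, we have $h_c=h_0$ in $A=\K^{\dim}(\Gamma)/\Ann(\sigma)$.
\end{lemma}
\begin{proof}
Let $b,c\in\Gamma_{\Q}$. For the forms $f_1=x-b$, $f_2=y-c$ and $g=f_1+f_2$ on $\R^2$, the identity \eqref{eq:exchange} reads
$$H(f_1)H(f_2)=H(g)H(f_1)+H(g)H(f_2)-H(g).$$
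All four products are unimodular, so that \eqref{eq:class} yields
\begin{equation}\label{eq:addition}
h_bh_c=h_{b+c}(h_b+h_c-\lambda).
\end{equation}
Taking $b=0$, we get $h_c^2=\lambda h_c$. Hence $(2h_c-\lambda)^2=\lambda^2$ for all $c$, and the case $c=0$ shows that this common value is $\sigma^2$. Multiplication by $\sigma$ is injective on $A$, so the same is true of multiplication by $2h_c-\lambda$.

If $h_b=h_c$ in $A$, then \eqref{eq:addition} becomes
$$h_{b+c}(2h_c-\lambda)=h_c^2=h_c(2h_c-\lambda),$$
whence $h_{b+c}=h_c$ in $A$. By induction, $h_{mc}=h_c$ in $A$ for all integers $m\geq 1$. Choosing $m$ such that $mc\in\Gamma$, we conclude that $h_c=h_{mc}=h_0$ in $A$.
\end{proof}

\subsection{The comparison for arbitrary $\Gamma$}\label{ss:question}

\begin{theorem}\label{theo:question}
For every subgroup $\Gamma$ of $\R$, the morphisms $\iota$ and $\pi$ induce isomorphisms of graded rings
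$$\Z[u,v]/(uv)\to\K^{\dim}(\Gamma)/\Ann(\sigma)\to\K^{\dim}_{\Q}(\Gamma)/\Ann(\sigma).$$
\end{theorem}
\begin{proof}
The first morphism is surjective by Proposition \ref{prop:generators} and Lemma \ref{lemm:halflines}, and the second because $\pi$ is surjective. The element $\varepsilon(\sigma)=u+v$ is not a zero divisor in $\Z[u,v]/(uv)$, so $\varepsilon$ vanishes on $\Ann(\sigma)$. By \eqref{eq:retract}, the composite of the two morphisms is therefore injective. Hence both are isomorphisms.
\end{proof}

\begin{remark}
These rings should not be confused with the Grothendieck ring of sets definable in the ordered group $\Gamma$ itself. Boissonneau, Stout and Vermeulen \cite{BSV} have shown, also by a computation with classes of half-lines, that the latter ring is zero when $\Gamma$ is not divisible.
\end{remark}

\end{document}
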